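# GROUP INVARIANT SOLUTIONS WITHOUT REGULARITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence theorem of Anderson, Fels and Torre parametrizes the invariant sections of a bundle under two assumptions: the group acts regularly on the base, and the kinematic bundle is a subbundle. We show how to do without both. For a real reductive group acting algebraically on a vector bundle over an affine manifold, with no condition on orbits or isotropy, all smooth invariant sections are given by a single ansatz containing finitely many arbitrary functions of algebraic invariants. A local version holds for any Lie group near an orbit with a reductive slice, under either a constant rank or an analyticity hypothesis, and our local theorem contains the earlier one. We derive the reduced differential equations. We also show that the range is sharp: a linear algebraic group admits such an ansatz for all its affine actions if and only if it is reductive.

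**Keywords.** Symmetry reduction, invariant sections, singular orbits, real reductive groups, differentiable invariants.

## 1. Introduction

To find the group invariant solutions of a differential equation, one first writes the general invariant section in terms of arbitrary functions of invariants. Anderson, Fels and Torre [3] showed how to do this for non-transverse actions by means of the kinematic bundle. Their existence theorem, also in the refined form of Anderson and Fels [2], assumes that the action on the base is regular and that the kinematic bundle is a subbundle. The first assumption excludes the light cone of the Lorentz group and the center of a scaling symmetry. The second excludes the caustics of a plane wave. These points can be deleted, but the theory then does not say which reduced solutions extend smoothly across them.

We prove that, across such points, the invariant sections of a vector bundle still have the form

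$$s=\sum_{j=1}^J v_j(P_j)\,F_j .$$

Here the $P_j$ are fixed invariants and the $F_j$ are fixed invariant sections, defined on invariant open sets, while the $v_j$ are arbitrary Schwartz functions. Theorem 3.4 is local, applies to any Lie group, and contains Theorem 3.3 of [3]. Theorem 3.7 is global and applies to every algebraic action of a real reductive group on an affine manifold.

One would like such an ansatz for every action, and we prove that this is impossible. It fails for some affine action of each non-reductive algebraic group (Theorem 5.1). For regular actions it can fail when either of our remaining hypotheses, analyticity and connected isotropy, is dropped (Theorem 5.2).

For compact groups, the theorems of Schwarz [21] and Malgrange (see Poénaru [18]) show that polynomial $P_j$ and $F_j$ suffice. The slices of Palais [17] carry this over to proper actions, where we claim nothing new. For non-compact reductive groups, Luna [13] treated the analytic invariants and a class of smooth ones. Khavkine, Melati and Moretti [9, Proposition C.7] described the smooth invariants of tensor representations outside a hypersurface. That polynomial invariants do not suffice in general is well known; see, for instance, [16]. We know of no earlier description of all the smooth invariant sections in the generality of Theorem 3.7.

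Our induction removes a Taylor series, introduces polar coordinates and passes to slices. This scheme is familiar from the compact case (see Mather [15]), and a related induction is used for complex reductive groups by Kutzschebauch, Lárusson and Schwarz [10, §7]. The use of Schwartz functions on semialgebraic sets follows Aizenbud and Gourevitch [1]. The additional work here is to control the non-compact orbits near the null cone and to carry the isotropy constraints through the induction.

Section 2 shows what goes wrong with the kinematic bundle. Section 3 contains the existence theorems and section 4 the reduced equations. Section 5 gives the counterexamples and section 6 some examples. Quoted results and technical lemmas are collected in the appendix.

## 2. The Kinematic Bundle at Singular Points

Manifolds and Lie groups are second countable, sections are $C^\infty$, and a bundle is a surjective submersion. Let $G$ act projectably on $\pi\colon E\to M$. An invariant section takes its values in the **kinematic bundle**

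$$\kappa_G(E)=\{e\in E \mid g\cdot e=e\ \text{ for all } g\in G_{\pi(e)}\}.$$

The action on $M$ is **regular** if $M/G$ is a manifold and $M\to M/G$ is a submersion. If the action is regular and $\kappa_G(E)$ is an embedded subbundle, then by [2], [3] the invariant sections correspond to the sections of $\kappa_G(E)/G\to M/G$. Three difficulties appear without these assumptions.

First, let $\mathbf R$ act on $\mathbf R\times\mathbf R^2\to\mathbf R$ by $\tau\cdot(x,u,w)=(x,u,w+\tau xu)$. The kinematic bundle is $\{xu=0\}$, yet every invariant section has $u\equiv0$. So there are points of $\kappa_G(E)$ through which no invariant section passes.

Second, let $\mathbf R_{>0}$ act on $\mathbf R^2$ by $(\lambda x,\lambda^{-1}y)$. The function equal to $e^{-1/(xy)}$ in the open first quadrant and to zero elsewhere is smooth and invariant. It is not a function of $xy$.

Third, let $\mathbf R_{>0}$ act on $\mathbf R^3$ by

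$$\lambda\cdot(x,y,z)=(\lambda^3x,\lambda^{-3}y,\lambda z).\tag{2.1}$$

The polynomial invariants are generated by $p_1=xy$ and $p_2=yz^3$. If $\beta$ is a bump function supported near $1$, with $\beta(1)=1$, then

$$\beta(xy)\,y^{1/3}z=\beta(p_1)\,p_2^{1/3}$$

is a smooth invariant. It is constant on the fibers of $(p_1,p_2)$, but on the line $(1,1,z)$ one sees that it is not a smooth function of $(p_1,p_2)$. (The theorem of [13] is sometimes quoted with constancy on the fibers as its only hypothesis. This example shows that more is needed. We do not use that theorem.)

An ansatz must therefore allow algebraic functions that are defined only on part of $M$.

## 3. An Existence Theorem for Invariant Sections

By a **reductive group** we mean an open subgroup $H$ of the real points of a reductive linear algebraic group over $\mathbf R$. An **$H$-module** is a finite dimensional real representation that is rational on the Zariski closure of $H$. Compact groups, with all their finite dimensional representations, are included.

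For a module $V$, let $p=(p_1,\dots,p_m)$ be homogeneous generators of $\mathbf R[V]^H$, of degrees $d_i>0$. Let $d$ be a common multiple of the $d_i$, and put

$$\rho_V=\sum_i p_i^{2d/d_i},\qquad \nu_V=\rho_V^{1/2d}.$$

The function $\nu_V$ is continuous, invariant and homogeneous of degree one. Its zero set is the **null cone**.

**Definition 3.1.** Let $E\to M$ be a $G$-vector bundle and let $O\subset M$ be open and invariant. A **block** on $O$ is a triple $(U,P,F)$ consisting of an invariant open set $U\subset O$, a smooth invariant map $P\colon U\to\mathbf R^k$, and an invariant section $F$ over $U$, such that:

**(B1)** $|P(y)|\to\infty$ as $y\in U$ tends to a point of $O\setminus U$;

**(B2)** for every compact set $C$ in a trivializing chart of $O$, each partial derivative of $P$ and $F$, of any order $\ge0$, is bounded on $U\cap C$ by a polynomial in $|P|$.

The block is **Nash** if $U$, $P$ and $F$ are semialgebraic.

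If $v$ belongs to the Schwartz space $\mathcal S(\mathbf R^k)$, all derivatives of $v(P)F$ tend to zero at the boundary of $U$ in $O$. Its extension by zero is thus a smooth invariant section over $O$, flat on $O\setminus U$. Hence, for any finite family of blocks, every sum

$$s=\sum_{j=1}^J v_j(P_j)\,F_j,\qquad v_j\in\mathcal S(\mathbf R^{k_j}),\tag{3.1}$$

is a smooth invariant section. Blocks pull back to blocks under smooth equivariant maps.

We say that a space of invariant sections has a **finite ansatz at $x$** if there is a finite family of blocks, on an invariant neighborhood $O$ of $x$, such that every section in the space has the form (3.1) on $O$.

**Definition 3.2.** A **reductive slice** at $x\in M$ is a pair $(H,S)$. Here $H\subset G_x$ is a closed subgroup with the structure of a reductive group, and $S$ is an invariant open neighborhood of $0$ in an $H$-module $V$. The set $S$ is embedded $H$-equivariantly in $M$, with $0\mapsto x$, in such a way that:

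**(S1)** the action map $G\times S\to M$ is a submersion;

**(S2)** $G\cdot y\cap S=H\cdot y$ for all $y\in S$.

We do not require $H=G_x$, nor that nearby isotropy groups be conjugate into $G_x$.

**Lemma 3.3.** *Let $(H,S)$ be a reductive slice and let $O\subset S$ be open and $H$ invariant.*

**[i]** *For any bundle $E$, restriction is a bijection from the $G$ invariant sections over $G\cdot O$ to the $H$ invariant sections over $O$ with values in $\kappa_G(E)$.*

**[ii]** *If $E$ is a vector bundle, a block for $H$ on $O$ whose section has values in $\kappa_G(E)$ extends to a block for $G$ on $G\cdot O$.*

*Proof.* **[i]** Given such a section $\sigma$, we must set $s(gy)=g\sigma(y)$. If $gy=g'y'$, then $y'=hy$ with $h\in H$ by (S2), and $g^{-1}g'h\in G_y$. Hence $g'\sigma(y')=g'h\sigma(y)=g\sigma(y)$, so $s$ is well defined. By (S1) we can write locally $y=g(y)n(y)$ with $g(y)\in G$ and $n(y)\in O$ smooth. Then $s(y)=g(y)\sigma(n(y))$ is smooth.

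**[ii]** Extend $P$ and $F$ by [i]. Locally the extensions are $P\circ n$ and $g\cdot(F\circ n)$, and $y\in G\cdot U$ if and only if $n(y)\in U$. Conditions (B1) and (B2) are preserved. ∎

**Theorem 3.4** (Existence Theorem for Invariant Sections). *Let a Lie group $G$ act projectably on $E\to M$, and let $(H,S)$ be a reductive slice at $x$.*

**[i]** *With no assumption on $\kappa_G(E)$, the invariant sections over $G\cdot S$ correspond bijectively to the $H$ invariant sections $S\to E$ with values in $\kappa_G(E)$.*

**[ii]** *Suppose that $E$ is a $G$-vector bundle and that one of the following holds, for some $H$-module $W$.*

**(a)** *There is an $H$ invariant vector subbundle $K\cong S\times W$ of $E|_S$ with $\kappa_H(K)=\kappa_G(E)|_S$.*

**(b)** *The action and the slice are real analytic, $E|_S$ is analytically $H$-isomorphic to $S\times W$, the Lie algebra $\mathfrak g$ is an $H$-module, and $G_y=H_y\,G_y^0$ for all $y\in S$.*

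*Then the invariant sections over $G\cdot S$ have a finite ansatz at $x$.*

Part [i] is just Lemma 3.3; the substance of the theorem is part [ii]. There are three main cases.

*Regular actions.* Any small cross-section $S$ is a slice with $H=\{1\}$. If $\kappa_G(E)$ is an embedded subbundle with smooth quotient, then $\kappa_G(E)|_S$ maps diffeomorphically onto the part of $\kappa_G(E)/G$ over $S$, and [i] is Theorem 3.3 of [3]. By (b), the subbundle assumption is unnecessary for analytic vector bundles when the isotropy groups are connected.

*Proper actions.* The slices of [17] have $H=G_x$ compact, and (a) holds with $K=E|_S$.

*Reductive groups.* Let $G$ be reductive and let $M$ be a smooth affine $G$-variety, realized as a closed invariant submanifold of a module. Let $E$ be an algebraic $G$-vector bundle. By complete reducibility, $E$ is the image of an equivariant polynomial projection $\Pi$ of some $M\times W$. By (A3) and Lemma 7.2, a point $x$ with closed orbit has a slice with $H=G_x$ and $G_y\subset H$ for $y\in S$. After shrinking $S$, the map $\Pi(x)\colon E_y\to E_x$ trivializes $E|_S$, so (a) holds with $K=E|_S$. By (A2), any choice of invariant neighborhoods of the closed orbits covers $M$.

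The proof of [ii] begins by turning the isotropy conditions into a single linear equation.

**Lemma 3.5.** *Assume (a) or (b). After shrinking $S$, there are an $H$-module $W'$ and an analytic equivariant map $A\colon S\to\operatorname{Hom}(W,W')$ with the following property. Over any invariant open $U\subset S$, the $H$ invariant sections with values in $\kappa_G(E)$ are exactly the smooth equivariant maps $\sigma\colon U\to W$ with $A\sigma=0$.*

*Proof.* In case (a) take $A=0$. Assume (b). By (S1) and (S2), the set $\{g\mid gy\in S\}$ is a submanifold of $G$, and it equals the orbit $HG_y$ of $H\times G_y$. Therefore

$$\xi_M(y)\in T_yS\iff \xi\in\mathfrak h+\mathfrak g_y.\tag{3.2}$$

Let $\mathfrak n$ be an $H$ invariant complement of $\mathfrak g_x$ in $\mathfrak g$. Shrink $S$ so that it is connected and $T_yM=\mathfrak n_M(y)\oplus T_yS$ for all $y\in S$. At $(y,w)\in S\times W$, the generator of $\xi\in\mathfrak g$ on $E$ then decomposes uniquely as

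$$\xi_E=(\mu_y\xi)_E+\big(a_y\xi,\ b_y(\xi)w\big),\qquad \mu_y\xi\in\mathfrak n,\quad a_y\xi\in V,\quad b_y(\xi)\in\operatorname{End}W.$$

The maps $\mu,a,b$ are analytic and equivariant. The map $c_y=(\mu_y,a_y)$ has kernel $\mathfrak g_y$, and $b_y$ restricts to the isotropy representation of $\mathfrak g_y$. Let $r$ be the maximal rank of $c_y$, which is attained on a dense set. Define $A(y)w$ to be the alternating map

$$(\xi_0,\dots,\xi_r)\mapsto\sum_i(-1)^i\,c_y\xi_0\wedge\dots\wedge\widehat{c_y\xi_i}\wedge\dots\wedge c_y\xi_r\otimes b_y(\xi_i)w .$$

If $b_y(\mathfrak g_y)w=0$, this $(r+1)$-form descends to $\mathfrak g/\mathfrak g_y$ and so vanishes. The converse holds where $c_y$ has rank $r$, as one sees by taking $\xi_0\in\mathfrak g_y$.

It remains to show that an equivariant $\sigma$ with $A\sigma=0$ has values in $\kappa_G(E)$ at every point. Consider the identity

$$d\sigma_y(a_y\xi)=b_y(\xi)\sigma(y).$$

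It is trivial for $\xi\in\mathfrak n$, and it holds for $\xi\in\mathfrak h$ by equivariance. At points of rank $r$ it also holds for $\xi\in\mathfrak g_y$. By (3.2), $\mathfrak g=\mathfrak n+\mathfrak h+\mathfrak g_y$, so the identity holds for all $\xi$ on a dense set, and hence everywhere. Taking $\xi\in\mathfrak g_y$ shows that $G_y^0$ fixes $\sigma(y)$. So does $H_y$, and therefore so does $G_y$. ∎

By Lemmas 3.3 and 3.5, Theorem 3.4[ii] follows from the next result.

**Proposition 3.6.** *Let $H$ be reductive, let $S$ be an invariant open neighborhood of $0$ in a module $V$, and let $A\colon S\to\operatorname{Hom}(W,W')$ be analytic and equivariant. The smooth equivariant maps $\sigma\colon S\to W$ with $A\sigma=0$ have a finite ansatz at $0$ whose blocks satisfy $AF_j=0$. If $A=0$, the blocks can be taken to be Nash.*

*Proof.* We use induction on the dimension of $H$ and then on its number of components. Thus we may assume the result for all proper reductive subgroups.

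Write $V=Z\oplus V_1$, with $Z=V^H$ and $V_1$ an invariant complement. Denote points by $(z,u)$, and let $p,\rho,\nu$ refer to $V_1$. By (A2), the sets

$$O_\delta=\{|z|<\delta,\ \nu(u)<\delta\}$$

form a basis of invariant neighborhoods of $0$. All blocks constructed below are independent of $\sigma$.

*Step 1. Equivariant generators for the kernel of $A$.* Let $\mathcal K$ be the module of $W$-valued convergent power series $k$ with $Ak=0$, and let $\mathfrak m$ be the maximal ideal of the ring of convergent series. By the Artin–Rees lemma there is an $l$ such that every element of $\mathcal K$ with zero $l$-jet lies in $\mathfrak m\mathcal K$.

The $l$-jets of the elements of $\mathcal K$ form an $H$-module $W_1$. Choose a linear lift $W_1\to\mathcal K$ and view it as a convergent series $B_0$ with values in $\operatorname{Hom}(W_1,W)$. Put $B=\mathcal RB_0$, where $\mathcal R$ is the Reynolds operator of (A1). Then $B$ converges and $AB=\mathcal R(AB_0)=0$. The $l$-jet of $B_0$ is the evaluation map, which is equivariant, so $B$ has the same $l$-jet. By Nakayama's lemma, the columns of $B$ generate $\mathcal K$.

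The homogeneous terms of $B$ are equivariant, so $B$ defines an analytic equivariant map on an invariant neighborhood of $0$. By (C1) there is a fixed neighborhood of $0$ on which each $\sigma$ equals $Ba$ for some smooth, not necessarily equivariant, $a$. Choose $\delta<1$ so that this neighborhood contains $\{|z|\le2\delta\}\times\{0\}$ and so that $A$ and $B$ are defined, with $AB=0$, on $O_\delta$. If $A=0$, take $B$ to be the identity.

*Step 2. Removal of the Taylor series.* Expand $\sigma$, $B$ and $a$ in Taylor series in $u$. The homogeneous terms $\sigma_k$, $B_k$, $a_k$ depend smoothly on $z$. Since $\sigma_k$ and $B_k$ are equivariant,

$$\sigma_k=\mathcal R\sigma_k=\sum_{i+j=k}B_i\,\mathcal Ra_j .$$

Let $\Phi_\alpha$ be homogeneous generators of the polynomial covariants $V_1\to W_1$. Then

$$\mathcal Ra_j=\sum_\alpha g_{\alpha j}(z,p(u))\,\Phi_\alpha(u),$$

where $g_{\alpha j}$ is smooth in $z$ and is a weighted homogeneous polynomial in $p$ of degree $j-\deg\Phi_\alpha$. By Borel's lemma there are $v_\alpha\in C_c^\infty(Z\times\mathbf R^m)$ whose Taylor series at $p=0$ are $\sum_jg_{\alpha j}$ for $|z|\le\delta$.

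The triples $(O_\delta,(z,p),B\Phi_\alpha)$ are blocks. The remainder

$$\sigma'=\sigma-\sum_\alpha v_\alpha(z,p)\,B\Phi_\alpha$$

is equivariant, satisfies $A\sigma'=0$, and is flat along $u=0$. By Lemma 7.1[ii], it vanishes where $\nu=0$. If $\nu\equiv0$ we are finished; in particular, this starts the induction.

*Step 3. Polar coordinates.* Let $\Sigma=\{\nu=1\}\subset V_1$. On the invariant open set

$$\hat S=\{(z,\tau,w)\in Z\times\mathbf R\times V_1\mid |z|<\delta,\ |\tau|<\delta,\ |\tau|\,\nu(w)<\delta\},$$

put $\hat A(z,\tau,w)=A(z,\tau w)$. The map $\sigma'(z,\tau w)$ is flat along $\tau=0$. By Lemma 7.3,

$$\sigma'(z,\tau w)=\varphi(\tau)\,\hat\sigma(z,\tau,w),\tag{3.3}$$

where $\hat\sigma$ is smooth and $\varphi$ is flat at $0$ and positive elsewhere. By continuity, $\hat\sigma$ is equivariant and $\hat A\hat\sigma=0$.

*Step 4. The inductive hypothesis along $\Sigma$.* Let $x\in\Sigma$ have a closed orbit, and let $L=H_x$, $N$ and $q$ be as in (A3). Since $V_1^H=0$, the subgroup $L$ is proper. The part of $\hat S$ in $Z\times\mathbf R\times(x+N)$ where $q$ is small is a slice for $H$ at $(0,0,x)$, and the isotropy groups of its points lie in $L$.

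Apply the inductive hypothesis to $L$ and the restriction of $\hat A$, and extend the resulting blocks by Lemma 3.3. This gives a finite ansatz at $(0,0,x)$ for the equivariant solutions of $\hat A\hat\sigma=0$ on $\hat S$. By (A2), its domain contains $\{|z|,|\tau|<\delta_x\}\times\{q\le\varepsilon_x\}$ for some small $\delta_x$ and $\varepsilon_x$.

Lemma 7.1[i] provides finitely many such points $x_i$, with data $q_i,\varepsilon_i,\delta_i$, and smooth invariant functions $\chi_i$ supported in $\{q_i\le3\varepsilon_i/4\}$ with $\sum\chi_i=1$ on $\Sigma$. Let $\delta'=\min\delta_i\le\delta$ and $I=\{|z|,|\tau|<\delta'\}$. Replace each block $(U,P,F)$ belonging to $x_i$ by

$$\Big(U\cap\big(I\times\{q_i<\varepsilon_i\}\big),\ \ \big(P,\tfrac1{\varepsilon_i-q_i}\big),\ \ F\Big).$$

This is a block on all of $I\times V_1$, because $\{q_i\le\varepsilon_i\}$ is closed in $V_1$.

Now write $\chi_i\hat\sigma$ in terms of the old blocks at $x_i$, and multiply by $\theta_i(1/(\varepsilon_i-q_i))$, where $\theta_i\in C_c^\infty(\mathbf R)$ equals $1$ on $[1/\varepsilon_i,4/\varepsilon_i]$. This does not change $\chi_i\hat\sigma$. Summing over $i$, we obtain finitely many blocks $(U_j,P_j,F_j)$ on $I\times V_1$, with $\hat AF_j=0$, such that

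$$\hat\sigma=\sum_jv_j(P_j)F_j\quad\text{on } I\times\Sigma.\tag{3.4}$$

*Step 5. Return to $V$.* On $O_{\delta'}\cap\{\nu>0\}$ define the smooth equivariant map

$$\psi(z,u)=\big(z,\ \nu(u),\ u/\nu(u)\big)\in I\times\Sigma,$$

and set

$$U_j'=\psi^{-1}(U_j),\qquad P_j'=(1/\nu,\ P_j\circ\psi),\qquad F_j'=F_j\circ\psi .$$

Then $AF'_j=0$. Since $\varphi$ is flat, there is a Schwartz function $\tilde\varphi$ with $\tilde\varphi(1/\tau)=\varphi(\tau)$ for $0<\tau<\delta'$. By (3.3) and (3.4),

$$\sigma'=\sum_j(\tilde\varphi\otimes v_j)(P_j')\,F_j'$$

where $\nu>0$. Both sides vanish where $\nu=0$, so the identity holds on $O_{\delta'}$.

*Step 6. The new triples are blocks on $O_{\delta'}$.* At a boundary point of $U_j'$ with $\nu=0$ we have $1/\nu\to\infty$. At any other boundary point $\psi$ is continuous, and (B1) follows from (B1) for $P_j$.

For (B2), let $(z,u)$ range over $U_j'\cap C$ with $C$ compact, and put $\tau=\nu(u)$. The point $u/\tau\in\Sigma$ need not stay bounded, but its norm is $O(\tau^{-1})$. By Lemma 7.1[iii], $u=\tau\,hw_0$, where $w_0$ lies in a fixed compact subset of $\Sigma$ and $\|h\|$ is bounded by a power of $1/\tau$.

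By equivariance, the derivatives of $P_j'$ and $F_j'$ at $(z,u)$ are bounded by powers of $\|h\|$ times their derivatives at $(z,\tau w_0)$. At this last point, homogeneity bounds the derivatives of $\psi$ and $1/\nu$ by powers of $1/\tau$. Moreover, $\psi(z,\tau w_0)=(z,\tau,w_0)$ lies in a fixed compact subset of $I\times V_1$. Condition (B2) for $(U_j,P_j,F_j)$ now gives a bound that is polynomial in $1/\tau$ and $|P_j\circ\psi|$, as required.

Finally, if $A=0$, every operation used to construct the blocks is semialgebraic. ∎

For reductive groups one family of blocks serves on the whole manifold.

**Theorem 3.7** (Global Existence Theorem). *Let $G$ be reductive, let $M\subset V$ be a smooth affine $G$-variety, and let $E\to M$ be an algebraic $G$-vector bundle. There are finitely many Nash blocks $(U_j,P_j,F_j)$ on $M$ such that the smooth invariant sections of $E$ are exactly the sums*

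$$s=\sum_{j=1}^Jv_j(p,P_j)\,F_j,\qquad v_j\in C^\infty\big(\mathbf R^m,\mathcal S(\mathbf R^{k_j})\big).\tag{3.5}$$

*If $p$ is bounded on the support of $s$, then $s$ has the form (3.1).*

*Proof.* We first prove the last statement for $M=V$ and $E=V\times W$. Apply Proposition 3.6, with $A=0$, to the module $V\oplus\mathbf R$. For small $\varepsilon$, the equivariant Nash map

$$e(u)=\varepsilon\,(1+\rho(u))^{-1/2d}\,(u,1)$$

takes $V$ into the domain of the ansatz, since its image lies in $\{\rho(u)+\lambda^{2d}=\varepsilon^{2d}\}$.

Choose a smooth $\beta$ that vanishes near $0$ and has $\beta(\varepsilon^{2d})=1$. Put

$$\sigma(u,\lambda)=\beta\big(\rho(u)+\lambda^{2d}\big)\,s(u/\lambda)\quad\text{for }\lambda>0,\qquad\sigma=0\quad\text{for }\lambda\le0 .$$

As $\rho$ is bounded on the support of $s$, the variable $\lambda$ is bounded away from $0$ on the support of $\sigma$. Hence $\sigma$ is smooth. It is equivariant and $\sigma\circ e=s$, so the pullbacks of the blocks by $e$ represent $s$.

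For general $M$, view $s$ as a map $M\to W$. By (A3) and Lemma 7.2, each closed orbit in $M$ has an invariant neighborhood in $V$ with a smooth equivariant map to $M$ that restricts to the identity on $M$. Apply Lemma 7.1[i] to the support of $s$. We get finitely many such maps $r_i$ and functions $\chi_i$ for which $\sum\chi_i\,s\circ r_i$ is an equivariant extension of $s$ to $V$, with $p$ bounded on its support. Restrict the blocks for $V\times W$ to $M$ and replace $F_j$ by $\Pi F_j$.

For arbitrary $s$, take a locally finite family $\beta_\alpha\in C_c^\infty(\mathbf R^m)$ with $\sum\beta_\alpha^2=1$. Write $\beta_\alpha(p)s=\sum_jv_{\alpha j}(P_j)F_j$ and put $v_j=\sum_\alpha\beta_\alpha\otimes v_{\alpha j}$. This gives (3.5). Conversely, where $p$ is bounded, a sum (3.5) is a sum (3.1) for the blocks $(U_j,(p,P_j),F_j)$, and so it is smooth. ∎

Nonlinear bundles over such an $M$ are treated locally in the same way. Let $E\subset M\times W$ be an invariant subbundle, and let $e\in\kappa_G(E)$ lie over a point $x$ with closed orbit. Lemma 7.2 gives a fiber-preserving $H$-diffeomorphism $\iota$ from an invariant neighborhood of $0$ in $S\times T_eE_x$ onto one of $e$ in $E|_S$. Cut off $\iota^{-1}\circ s$ by an invariant function and apply Proposition 3.6. It follows that every invariant section with $s(x)$ close to $e$ is given near $x$ in $S$ by

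$$s(y)=\iota\Big(y,\ \sum_jv_j(P_j(y))F_j(y)\Big).$$

## 4. Reduced Differential Equations for Group Invariant Solutions

The functions $v_j$ in (3.1) are not unique. On a dense open set, however, there are unique reduced unknowns, and these satisfy a system of differential equations in the invariants alone.

Assume the hypotheses of Theorem 3.4[ii]. Let $D\to M$ be a $G$-vector bundle with $D|_S\cong S\times W_D$ for an $H$-module $W_D$, and let $\Delta\colon J^k(E)\to D$ be an invariant differential operator.

**Theorem 4.1.** *After shrinking the domain $O$ of the ansatz, there are invariant open sets $O_\alpha$ with dense union in $O$. Each carries an invariant submersion $\tilde x$ onto an open subset of a Euclidean space and invariant sections $e_1,\dots,e_r$, with the following properties.*

**[i]** *The formula $s=\sum v^a(\tilde x)\,e_a$ is a bijection between the smooth maps $v\colon\tilde x(O_\alpha)\to\mathbf R^r$ and the invariant sections over $O_\alpha$.*

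**[ii]** *On $O_\alpha$, the equation $\Delta(j^ks)=0$ is equivalent to a finite system $\tilde\Delta(\tilde x,j^kv)=0$.*

**[iii]** *A sum (3.1) solves $\Delta=0$ on $O$ if and only if its components $v^a$ solve the reduced system on each $O_\alpha$.*

*Proof.* Call a slice $(L,S')$ *terminal* if $S'=Z'\times N_1$, where $L$ acts trivially on $Z'$ and the module $N_1$ has no nonconstant invariant polynomials.

We claim that the orbits meeting terminal slices are dense in the set $O_\delta\subset S$ of Proposition 3.6. If $\nu\equiv0$, then $O_\delta$ is itself terminal. Otherwise the points with $\nu>0$ are dense. Each of them lies in a tube, inside $O_\delta$, around a closed orbit whose isotropy group is a proper subgroup of $H$. A slice within a slice is again a slice, so the claim follows by induction on $H$.

On a terminal slice, the invariant sections are the $L$-equivariant maps $\sigma(z,n)$ with $A\sigma=0$. The polynomial covariants $N_1\to W$ form a finitely generated module over $\mathbf R$, that is, a finite dimensional space $\mathcal P(W)$. Thus the Taylor series of $\sigma(z,\cdot)$ at $0$ is a polynomial. The null cone is all of $N_1$, so by Lemma 7.1[ii] the map $\sigma(z,\cdot)$ equals this polynomial.

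Hence $\sigma$ is simply a smooth map $Z'\to\mathcal P(W)$. The same argument applies to $A$, so the equation $A\sigma=0$ is given by a finite matrix analytic in $z$. Its rank is locally constant on a dense open set. Local frames for its kernel give the $e_a$, and we take $\tilde x=z$. This proves [i].

The section $\Delta(j^ks)$ is invariant, so it too restricts to a map $Z'\to\mathcal P(W_D)$. Choose points $n_1,\dots,n_l\in N_1$ such that an element of $\mathcal P(W_D)$ vanishing at all of them is zero. The values of $\Delta(j^ks)$ at the points $(z,n_i)$ are smooth functions of $(z,j^kv(z))$, and these functions constitute $\tilde\Delta$. This proves [ii], and [iii] follows by continuity. ∎

When $N_1=0$ we have $\mathcal P(W)=W^L$, and we recover the reduction of [3]. In general the fixed vectors of the isotropy group must be replaced by the covariants $\mathcal P(W)$. The ansatz (3.1) then supplies the exact boundary conditions for the reduced equations: a family of reduced solutions comes from a smooth solution near $x$ precisely when it comes from such a sum.

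## 5. The Limits of the Existence Theorem

In this section a finite ansatz always refers to the globally defined invariant sections. The first result is a smooth counterpart of a theorem of Popov [19], and we use his method of inducing up a counterexample to Hilbert's fourteenth problem.

**Theorem 5.1.** *Let $G$ be the group of real points of a linear algebraic group $\mathbf G$ over $\mathbf R$. The following are equivalent.*

**[i]** *$\mathbf G$ is reductive.*

**[ii]** *The invariant sections of every algebraic $G$-vector bundle over a smooth affine $G$-variety have a finite ansatz at each point.*

**[iii]** *The invariant functions on every smooth affine $G$-variety have a finite ansatz at each point.*

*Proof.* Theorem 3.7, applied after a cutoff in $p$, shows that [i] implies [ii]. Clearly [ii] implies [iii]. We show that [iii] fails when [i] does.

Daigle and Freudenburg [8] proved that the kernel $R$ of the derivation

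$$x^3\partial_s+s\,\partial_t+t\,\partial_u+x^2\partial_v$$

of $\mathbf R[x,s,t,u,v]$ is not finitely generated. The flow of this derivation is an algebraic action of $\mathbf R$ on $\mathbf R^5$ fixing $0$. The derivation preserves the grading in which $x,s,t,u,v$ have weights $1,3,3,3,2$. So $R=\bigoplus R_k$ is graded, and the invariant formal series form $\prod R_k$. Since $R$ is not finitely generated, $R_+/R_+^2$ is infinite dimensional.

Suppose that finitely many blocks represented every element of $R$ near $0$. Blocks with $0\notin U_j$ contribute flat terms. Each $f\in R_+$ is therefore a formal power series in finitely many fixed elements of $\prod_{k>0}R_k$, namely the Taylor series of the components of $P_j-P_j(0)$ and $F_j-F_j(0)$ for the remaining blocks. The image of $R_+$ in $\prod_k(R_+/R_+^2)_k$ then lies in the span of the images of these elements. This is a contradiction.

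If $\mathbf G$ is not reductive, choose a one-dimensional subgroup $\mathbf A$ in the center of its unipotent radical. The Levi decomposition and exponential coordinates give $\mathbf G\cong\mathbf Y\times\mathbf A$ as right $\mathbf A$-varieties, with $\mathbf Y$ smooth and affine. Hence $M=G\times_{\mathbf R}\mathbf R^5$ is a smooth affine $G$-variety. Every element of $R$ extends to an invariant function on $M$. A finite ansatz at $[1,0]$ would restrict to one for $R$ at $0\in\mathbf R^5$, which is impossible. ∎

Next we show that, in Theorem 3.4(b), neither analyticity nor the condition on the components of $G_y$ can be omitted, even when $H=\{1\}$.

**Theorem 5.2.** *There are two actions of $\mathbf R$ on vector bundles, both regular on the base, whose invariant sections fail to have a finite ansatz at some point. The first is smooth with connected isotropy groups. The second is analytic with discrete isotropy groups.*

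*Proof.* We use ideals with three generators and many relations, a phenomenon familiar from [7]. Let $f=x_1x_3-x_2x_4$ and $k_d=(x_1^d,x_2^d,f)$. We claim that the module of relations among the entries of $k_d$ over $\mathbf R[[x]]$ needs at least $d$ generators.

Taking the last component maps this module onto the annihilator $\mathfrak a$ of $f$ in $\mathbf R[[x]]/(x_1^d,x_2^d)$. The elements

$$(x_1x_2)^{d-1-j}\sum_{i=0}^j(x_1x_3)^i(x_2x_4)^{j-i},\qquad 0\le j<d,$$

belong to $\mathfrak a$, are linearly independent, and have degree $2d-2$. It suffices to show that no monomial of lower degree occurs in any $g\in\mathfrak a$.

Let $\mu_0,\dots,\mu_j$ be a maximal string of monomials of $g$ with $\mu_{i+1}=\mu_i\,x_1x_3/(x_2x_4)$. In the product $fg$, the terms $x_1x_3\mu_j$ and $x_2x_4\mu_0$ have nothing to cancel against, so they are zero. Thus $x_1^{d-1}$ divides $\mu_j$ and $x_2^{d-1}$ divides $\mu_0$. It follows that $\mu_j$ is divisible by $x_1^{d-1}x_2^{d-1-j}x_3^j$, which has degree $2d-2$. This proves the claim.

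Let $B_d\subset\mathbf R^4$ be the open ball with center $c_d=(1/d,0,0,0)$ and radius $r_d=1/(4d^2)$. These balls have disjoint closures. Put $A_d(x)=k_d(x-c_d)$.

For the first action, let $A=\sum\beta_dA_d$. Here $\beta_d\in C_c^\infty(B_d)$ is nonzero at $c_d$ and is so small that the sum is smooth. Let $\mathbf R$ act on $\mathbf R^4\times(\mathbf R^3\oplus\mathbf R)$ by

$$\tau\cdot(x,w,w')=(x,w,w'+\tau A(x)w).$$

For the second, put $\ell(x)=(r_d^2-|x-c_d|^2)^{-1}$ on $B_d$. In $(\mathbf R^4\times\mathbf R)\times(\mathbf R^3\oplus\mathbf R)$ make the identifications

$$(x,\theta,w,w')\sim(x,\ \theta+n\ell(x),\ w,\ w'+nA_d(x)w),\qquad x\in B_d,\ n\in\mathbf Z .$$

Since $\ell\to\infty$ at the boundary of $\bigcup B_d$, this is a closed equivalence relation given by local analytic diffeomorphisms. The quotient is an analytic vector bundle over a Hausdorff analytic manifold. The group $\mathbf R$ acts by translating $\theta$, and the orbit space of the base is $\mathbf R^4$.

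In both cases an invariant section is a map $x\mapsto(w,w')$ that satisfies $A_dw=0$ near each $c_d$. Every polynomial relation, multiplied by a bump function at $c_d$, gives such a section. Suppose there were a finite ansatz with $J$ blocks at the point $x=0$ (with $\theta=0$ in the second case). Choose $d>J$ with $c_d$ in its domain. The Taylor series at $c_d$ of the $w$-components of those $F_j$ that are defined there are relations, and their span over $\mathbf R[[x-c_d]]$ contains all polynomial relations. They therefore generate all formal relations, contrary to the claim. ∎

## 6. Examples

**Example 6.1. Plane Waves at a Caustic.** The plane wave group of [3] is generated on $\mathbf R^4$ by

$$\partial_v,\quad\partial_x,\quad\partial_y,\quad x\partial_v+a(u)\partial_x,\quad y\partial_v+b(u)\partial_y .$$

It acts regularly, with connected isotropy groups. Where $a'b'\neq0$, the invariant symmetric tensors are spanned by $du^2$ and

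$$\gamma=-2\,du\,dv+dx^2/a'+dy^2/b' .$$

Suppose that $a$ and $b$ are analytic, that $a'$ vanishes to finite order $k\ge1$ at $u=0$, and that $b'(0)\ne0$. The kinematic fiber at $u=0$ is spanned by $du^2$, $du\,dx$ and $dx^2$. Its dimension jumps from two to three, so the theorem of [3] does not apply. Theorem 3.4(b) does apply, and the ansatz is

$$v_1(u)\,du^2+v_2(u)\,u^k\gamma .$$

No invariant section attains the value $du\,dx$, and no invariant metric extends across $u=0$. ∎

**Example 6.2. Lorentz Invariant Fields Across the Light Cone.** Let $\mathbf{SO}_0(1,n)$, $n\ge2$, act on Minkowski space, and let $Q=t^2-|\mathbf x|^2$. Here $\Sigma=\{Q=\pm1\}$ consists of three orbits. They correspond to the future cone $U_1$, the past cone $U_2$ and the exterior $U_3$. Where $Q$ is bounded, the smooth invariant functions are

$$\phi=v_0(Q)+\sum_{i=1}^3v_i(1/Q)\,\mathbf 1_{U_i}.$$

On each $U_i$ the equation $\Box\phi=f(\phi)$ reduces to

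$$4Qv''+2(n+1)v'=f(v).$$

Three reduced solutions join to a smooth solution exactly when they extend smoothly to $Q=0$ with a common Taylor series. ∎

**Example 6.3. Scale Invariant Solutions of the Euler Equations.** The Euler equations admit the scaling

$$(t,\mathbf x,\mathbf u,p)\mapsto(t,\lambda\mathbf x,\lambda\mathbf u,\lambda^2p).$$

The whole of $\mathbf R\times\mathbf R^3$ is a terminal slice. The kinematic fiber at $\mathbf x=0$ is zero, whereas $\mathcal P(W)$ has dimension $15$. The smooth invariant sections are $\mathbf u=A(t)\mathbf x$ and $p=\frac12\mathbf x\cdot B(t)\mathbf x$, with $B$ symmetric. Theorem 4.1 gives the classical equations for linear flows,

$$\dot A+A^2+B=0,\qquad\operatorname{tr}A=0 .$$ ∎

**Example 6.4. Non-Polynomial Invariants.** For the action (2.1) we have $\rho=p_1^4+p_2^2$. Put

$$U_\pm=\{\pm y>0,\ \rho>0\},\qquad P=(1/\rho,\ xy,\ y^{1/3}z).$$

The remainder in Step 2 is flat on the null cone, by Lemma 7.1[ii] applied to its derivatives. Restricting it to the cross-sections $y=\pm1$, we find that where $p$ is bounded the smooth invariants are

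$$v_0(p_1,p_2)+v_+(P)\,\mathbf 1_{U_+}+v_-(P)\,\mathbf 1_{U_-}.$$

This accounts for the function found in section 2. ∎

## 7. Appendix

### A. Reductive Groups

We use the following standard results for a reductive group $H$ and its modules.

**(A1)** Modules are completely reducible. The algebra $\mathbf R[V]^H$ is finitely generated, and the polynomial covariants $V\to W$ form a finitely generated module over it. The Reynolds operator $\mathcal R$ projects polynomial maps onto covariants, preserves degrees, and commutes with multiplication by covariants. After complexification it is the average over a compact group, so it preserves the convergence of power series.

**(A2)** (See [4], [6], [12], [20].) There is a decomposition $H=K\exp\mathfrak p$, and each module has an inner product for which $K$ is orthogonal and $\mathfrak p$ is symmetric. The minimal vectors form a closed cone $\mathcal M\subset V$, on which $\nu_V$ vanishes only at $0$. An orbit is closed if and only if it meets $\mathcal M$. Each orbit closure contains exactly one closed orbit, and distinct closed orbits have disjoint invariant neighborhoods. If $\nu_V(u)=0$, then $\exp(\tau\alpha)u\to0$ exponentially, as $\tau\to\infty$, for some $\alpha\in\mathfrak p$.

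In particular, $|u|\le c\,\nu_V(u)$ on $\mathcal M$ for some constant $c$. An invariant open set contains $u$ as soon as it contains the closed orbit in $\overline{Hu}$. Consequently, the sets $\{\nu_V<\varepsilon\}$ form a basis of invariant neighborhoods of $0$.

**(A3)** (Luna's slice theorem [11], [12].) If $Hx\subset V$ is closed, then $L=H_x$ is reductive. The space $\mathfrak h\cdot x$ has an $L$ invariant complement $N$ such that, for small $\varepsilon$, the map $[h,n]\mapsto h(x+n)$ is a Nash diffeomorphism of $H\times_L\{\rho_N<\varepsilon\}$ onto an open set $T\subset V$. We call $T$ a **tube** and define $q$ on it by $q(h(x+n))=\rho_N(n)$.

### B. Tubes and the Null Cone

**Lemma 7.1.** **[i]** *For small $\varepsilon$, the set $\{q\le\varepsilon\}$ is closed in $V$ and $\nu_V$ is bounded on it. Let $C\subset V$ be closed and invariant, with $\nu_V$ bounded on $C$, and choose such an $\varepsilon_x$ for each $x\in C\cap\mathcal M$. Then there are finitely many points $x_i$, and smooth invariant functions $\chi_i$ supported in $\{q_i\le3\varepsilon_i/4\}$, with $\sum\chi_i=1$ on $C$.*

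**[ii]** *A smooth equivariant map into a module, defined on an invariant neighborhood of $0$ and flat at $0$, vanishes on the null cone.*

**[iii]** *Let $\|h\|$ be the sum of the operator norms of $h$ and $h^{-1}$ on $V\oplus W$. There are a compact set $C_0\subset\Sigma=\{\nu_V=1\}$ and constants $c',l$ such that each $w\in\Sigma$ equals $hw_0$ with $w_0\in C_0$ and $\|h\|\le c'(1+|w|)^l$.*

*Proof.* **[i]** The polynomial $\rho_V(x+n)$ is $L$ invariant, so it is bounded where $q$ is bounded. Let $C_k$ be the closure of $\{q\le1/k\}$ in $V$. It is enough to show that $C_k\subset T$ for some large $k$.

If not, each closed invariant set $C_k\setminus T$ contains a minimal vector. These vectors are bounded, so they accumulate at some $y\in\mathcal M\setminus T$ that lies in every $C_k$. But every invariant neighborhood of $Hx$ contains $\{q\le1/k\}$ for large $k$. Then the closed orbits $Hx$ and $Hy$ cannot be separated, contrary to (A2).

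The set $C\cap\mathcal M$ is compact, so finitely many of the sets $\{q_i<\varepsilon_i/2\}$ cover it. By (A2) they cover $C$. Choose a smooth $\beta$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Extend $\beta_i=\beta(q_i/\varepsilon_i)$ by zero, and put $\chi_i=\beta_i\prod_{k<i}(1-\beta_k)$.

**[ii]** With $\alpha$ as in (A2), we have $\sigma(u)=\exp(-\tau\alpha)\,\sigma(\exp(\tau\alpha)u)$. The first factor grows at most exponentially in $\tau$. By flatness, the second decays faster than every exponential.

**[iii]** Let $C_0=\Sigma\cap\{|w|\le c+1\}$. By (A2), every orbit in $\Sigma$ meets $\{|w|<c+1\}$. The function

$$R\mapsto\sup_{w\in\Sigma,\ |w|\le R}\ \inf\big\{\|h\|\ \big|\ |h^{-1}w|<c+1\big\}$$

is finite, by compactness, and semialgebraic. A semialgebraic function of one variable has polynomial growth [5]. ∎

**Lemma 7.2.** *Let $L$ be reductive and let $N=N'\oplus N''$ be a sum of $L$-modules. Let $Y\subset N$ be an invariant embedded submanifold through $0$ whose tangent space at $0$ projects isomorphically onto $N'$. Then, in an invariant neighborhood of $0$, the set $Y$ is the graph of a smooth equivariant map $\gamma$ from an invariant neighborhood of $0$ in $N'$ to $N''$.*

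*Proof.* Choose inner products as in (A2). Take open balls $D'$ and $D''$ about $0$ such that $Y\cap(D'\times D'')$ is the graph of a smooth map $\gamma\colon D'\to D''$. This map is $K$-equivariant.

Suppose that $a$ and $k\exp(\alpha)a$ lie in $D'$, where $k\in K$ and $\alpha\in\mathfrak p$. The function $|\exp(\tau\alpha)a|^2$ is convex, so $\exp(\tau\alpha)a\in D'$ for $0\le\tau\le1$. The set of such $\tau$ with $\gamma(\exp(\tau\alpha)a)=\exp(\tau\alpha)\gamma(a)$ is closed, and it is open because $Y$ is invariant. It is therefore all of $[0,1]$.

Thus $\gamma$ extends equivariantly to $L\cdot D'$, and its graph is $Y\cap L\cdot(D'\times D'')$. ∎

In particular, $(a,a')\mapsto(a,\gamma(a))$ is an equivariant retraction onto $Y$. We apply this to the intersection of an invariant submanifold of $V$ with the slice $x+N$ of (A3).

### C. Smooth Functions

**(C1)** Let $A$ and $B$ be analytic matrices near $0$ such that the columns of $B$ generate the analytic germs at $0$ annihilated by $A$. By Oka's coherence theorem, they do so at every point of a neighborhood of $0$. By Malgrange's theorem that smooth germs are flat over analytic germs [14, Chapter VI], and a partition of unity, every smooth solution of $A\sigma=0$ on that neighborhood has the form $Ba$ with $a$ smooth.

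Our last lemma is a variant of one of Tougeron [22, Chapter V].

**Lemma 7.3.** *Let $f(\tau,y)$ be smooth on an open set $\Omega\subset(-1,1)\times\mathbf R^n$ and flat along $\tau=0$. There is a function $\varphi\in C^\infty(-1,1)$, flat at $0$ and positive elsewhere, such that $f/\varphi(\tau)$ extends smoothly to $\Omega$.*

*Proof.* Exhaust $\Omega$ by compact sets $C_k$. Choose $\frac12\ge\varepsilon_1>\varepsilon_2>\dots\to0$ so that the derivatives of $f$ of order at most $k$ are bounded by $|\tau|^{3k^2+4k}$ on $C_k\cap\{|\tau|\le\varepsilon_k\}$. Let $\eta\ge0$ be smooth, equal to $0$ for $|\tau|\le\frac12$ and to $1$ for $|\tau|\ge1$, and put

$$\varphi(\tau)=\sum_{k\ge1}2^{-k}\tau^{2k}\,\eta(\tau/\varepsilon_{k+1}).$$

For $2k\ge j$, the $j$-th derivative of the $k$-th term is at most $c_jk^j2^{-k}$. So the series converges in $C^\infty$. Each term vanishes near $0$, and hence $\varphi$ is flat there.

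For $\varepsilon_{k+1}\le|\tau|\le\varepsilon_k$ we have $\varphi\ge|\tau|^{3k}$. On this part of $C_k$, the derivatives of $f/\varphi$ of order $j\le k$ are therefore at most $c_j'|\tau|^k$. Thus $f/\varphi$ extends smoothly by zero. ∎

## References

1. A. Aizenbud and D. Gourevitch, *Schwartz functions on Nash manifolds*, Int. Math. Res. Not. (2008).
2. I. M. Anderson and M. E. Fels, *Transverse group actions on bundles*, Topology Appl. **123** (2002), 443–459.
3. I. M. Anderson, M. E. Fels and C. G. Torre, *Group invariant solutions without transversality*, Comm. Math. Phys. **212** (2000), 653–686.
4. D. Birkes, *Orbits of linear algebraic groups*, Ann. of Math. **93** (1971), 459–475.
5. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
6. C. Böhm and R. A. Lafuente, *Real geometric invariant theory*, arXiv:1701.00643.
7. W. Bruns, *"Jede" endliche freie Auflösung ist freie Auflösung eines von drei Elementen erzeugten Ideals*, J. Algebra **39** (1976), 429–439.
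8. D. Daigle and G. Freudenburg, *A counterexample to Hilbert's fourteenth problem in dimension 5*, J. Algebra **221** (1999), 528–535.
9. I. Khavkine, A. Melati and V. Moretti, *On Wick polynomials of boson fields in locally covariant algebraic QFT*, arXiv:1710.01937.
10. F. Kutzschebauch, F. Lárusson and G. W. Schwarz, *Homotopy principles for equivariant isomorphisms*, arXiv:1503.00797.
11. D. Luna, *Slices étales*, Bull. Soc. Math. France, Mémoire **33** (1973), 81–105.
12. D. Luna, *Sur certaines opérations différentiables des groupes de Lie*, Amer. J. Math. **97** (1975), 172–181.
13. D. Luna, *Fonctions différentiables invariantes sous l'opération d'un groupe réductif*, Ann. Inst. Fourier **26** (1976), 33–49.
14. B. Malgrange, *Ideals of Differentiable Functions*, Oxford Univ. Press, 1966.
15. J. N. Mather, *Differentiable invariants*, Topology **16** (1977), 145–155.
16. L. Nery, *Invariant theory for non-reductive actions: extensions of Hilbert and Schwarz theorems*, arXiv:2510.19053.
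17. R. S. Palais, *On the existence of slices for actions of non-compact Lie groups*, Ann. of Math. **73** (1961), 295–323.
18. V. Poénaru, *Singularités $C^\infty$ en présence de symétrie*, Lecture Notes in Math. **510**, Springer, 1976.
19. V. L. Popov, *Hilbert's theorem on invariants*, Soviet Math. Dokl. **20** (1979), 1318–1322.
20. R. W. Richardson and P. J. Slodowy, *Minimum vectors for real reductive algebraic groups*, J. London Math. Soc. **42** (1990), 409–429.
21. G. W. Schwarz, *Smooth functions invariant under the action of a compact Lie group*, Topology **14** (1975), 63–68.
22. J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.
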